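\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}

\title{Internal Bisections of Random Regular Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A partition of the vertices of a graph into two nonempty parts is {\em internal} if every vertex has at least half of its neighbors in its own part, and {\em external} if every vertex has at least half of its neighbors in the other part. Linial and Louis proved that almost every $d$-regular graph has an internal partition when $d$ is even. For odd $d$ the same statement was known for $d=3$ and $d=5$.

We prove it for every degree, and in a stronger form. For every fixed $d\ge 3$, almost every $d$-regular graph has an internal {\em bisection}, and also an external bisection, with no exceptional vertices. There are exponentially many such bisections, and one of them can be found in polynomial time. Both kinds of bisections exist in the binomial random graph of constant average degree as well.

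We also show that every graph without isolated vertices is covered by two cohesive sets that share at most two vertices. For a problem of B\"arnkopf, Nagy and Paulovics, this replaces a bound linear in the number of vertices by the best possible absolute constant. The same argument gives internal partitions in random $d$-regular graphs on $n$ vertices for all $3\le d\le n^{1/4-\epsilon}$.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a simple graph on $n$ vertices. Write $d(v)$ for the degree of a vertex $v$, and $d_A(v)$ for the number of its neighbors in a set $A$.

\begin{defn}
A nonempty set $A\subseteq V$ is {\em cohesive} if $d_A(v)\ge d(v)/2$ for every $v\in A$. A partition of $V$ into two nonempty parts is {\em internal} if both parts are cohesive. It is {\em external} if every vertex has at least half of its neighbors in the opposite part. It is a {\em bisection} if the sizes of the parts differ by at most one.
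\end{defn}

Internal partitions are also called friendly or satisfactory. One may think of the vertices as people, each holding one of two opinions and abandoning it when a strict majority of his or her friends disagree. An internal partition is then a disagreement that lasts. In the language of target set selection, $V\setminus A$ is a target set for the strict majority thresholds exactly when $A$ has no cohesive subset.

A maximum cut is an external partition. The analogous argument for internal partitions fails: if we keep moving vertices so as to decrease the cut, one part may swallow the other. Indeed, complete graphs have no internal partition. DeVos~\cite{DeVos} asked whether for every $d$ only finitely many $d$-regular graphs lack one (see also~\cite{BL}). The version of this question for typical graphs has been studied in~\cite{LL,BNP,CFNS}:
\begin{quote}
Is it true that for every fixed $d\ge 3$, almost every $d$-regular graph has an internal partition?
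\end{quote}
The answer is known to be positive for $d=3$~\cite{SD}, for even $d$~\cite{LL}, and for $d=5$~\cite{CFNS}. In this paper we answer the question for all $d$. Moreover, we show that the partition can be taken to be a bisection, which the results just cited do not provide.

We use the following notation.
\begin{itemize}
\item $G_{n,d}$ is a uniformly random $d$-regular graph on $n$ vertices (with $nd$ even), and $G(n,p)$ is the binomial random graph.
\item An event holds a.a.s.\ if its probability tends to~1 as $n\to\infty$.
\item $e(S)$ is the number of edges inside $S$, and $e(S,S')$ is the number of edges between disjoint sets $S$ and $S'$. The maximum degree is $\Delta$.
\item The {\em components} of a vertex set are those of the subgraph that it induces.
\end{itemize}

\subsection{Main results}

\begin{thm}\label{thm:main}
For every fixed $d\ge 3$, a.a.s.\ $G_{n,d}$ has an internal bisection and an external bisection.
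\end{thm}

Only two properties of the random graph are needed. One is that it has few short cycles. The other is the following.

\begin{defn}
A graph on $n$ vertices is {\em $\delta$-sparse} if $e(S)\le \frac98|S|$ for every set $S$ of at most $\delta n$ vertices.
\end{defn}

\begin{thm}\label{thm:sparse}
For every $d\ge3$ and $\delta>0$ there is $c>0$ with the following property. Let $G$ range over a sequence of $\delta$-sparse $d$-regular graphs with $n\to\infty$, in which for every fixed $\ell$ the number of cycles of length $\ell$ is $o(n)$. If $n$ is large enough, then for every integer $m$ with $|m-n/2|\le cn$ there are at least $2^{cn}$ sets $A$ of size $m$ such that $(A,V\setminus A)$ is an internal partition. One of them can be found in randomized polynomial time. The same holds for external partitions.
\end{thm}

A simpler version of the proof handles sparse binomial random graphs.

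\begin{thm}\label{thm:binomial}
For every fixed $\lambda>0$, a.a.s.\ $G(n,\lambda/n)$ has an internal bisection and an external bisection.
\end{thm}

\subsection{Additional results}

A graph has an internal partition if and only if it has two disjoint cohesive sets. B\"arnkopf, Nagy and Paulovics~\cite{BNP} therefore asked how small the intersection of two cohesive sets can be made in an arbitrary $d$-regular graph. They obtained $(0.2456+o(1))n$ for $d=5$. We show that two vertices always suffice.

\begin{thm}\label{thm:two}
Every graph without isolated vertices has cohesive sets $A$ and $B$ with $A\cup B=V$ and $|A\cap B|\le 2$.
\end{thm}

The constant~2 cannot be lowered, since for odd $d$ every cohesive set in $K_{d+1}$ has at least $(d+3)/2$ vertices.

The next theorem concerns general thresholds $a,b:V\to\mathbb{N}$. An {\em $(a,b)$-partition} is a partition of $V$ into nonempty sets $A,B$ with $d_A(v)\ge a(v)$ for all $v\in A$ and $d_B(v)\ge b(v)$ for all $v\in B$.

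\begin{thm}\label{thm:dense}
Suppose that $a(v),b(v)\ge 3$ and $d(v)\ge a(v)+b(v)-1$ for every vertex $v$, and let $\epsilon>0$. If $G$ has no $(a,b)$-partition, then it has a nonempty set $S$ of at most $2\Delta/\epsilon+2$ vertices with $e(S)\ge(\frac32-\epsilon)|S|$.
\end{thm}

This allows the degree to grow, at the price of losing control over the sizes of the parts.

\begin{thm}\label{thm:growing}
Fix $\epsilon>0$. If $3\le d=d(n)\le n^{1/4-\epsilon}$, then a.a.s.\ $G_{n,d}$ has an internal partition.
\end{thm}

\subsection{Related work}

The question of DeVos has a positive answer for $d=3,4$~\cite{SD} and for $d=6$~\cite{BL}. The degrees~5 and~8 are the subject of a recent paper of Lin and Zeng~\cite{LZ}. For general graphs, deciding whether an internal partition exists is NP-complete~\cite{BTV}.

Stiebitz~\cite{Stiebitz} proved that an $(a,b)$-partition exists whenever $d(v)\ge a(v)+b(v)+1$ for all $v$. Internal partitions in odd degree correspond to $d(v)=a(v)+b(v)-1$. This weaker degree condition, with thresholds at least~2, was shown to suffice by Diwan~\cite{Diwan} for girth at least five, and by Ma and Yang~\cite{MY} for graphs with no 4-cycle. These theorems do not settle the problem for $G_{n,d}$, which contains a 4-cycle with probability bounded away from zero.

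The closest earlier results are those of Linial and Louis~\cite{LL}, who also exploit the sparsity of small sets, and of Cs\'oka, Fekete, Nagy and Szemer\'edi~\cite{CFNS}. The latter authors bound the bisection width of $G_{n,5}$, and use the fact that in odd degree a bisection with at most $n/2$ edges leads to an internal partition (see~\cite{BNP}). This criterion is limited to small degrees, because the bisection width of $G_{n,d}$ is roughly $dn/4$ for large $d$.

For $G(n,1/2)$, F\"uredi conjectured that there is a bisection that is internal except at $o(n)$ vertices. This was proved by Ferber, Kwan, Narayanan, Sah and Sawhney~\cite{FKNSS}, and the exceptional vertices were removed by Minzer, Sah and Sawhney~\cite{MSS}. Anastos, Cooley, Kang and Kwan~\cite{ACKK} obtained internal and external bisections with $o(n)$ exceptional vertices in graphs of bounded degree and in binomial random graphs. Theorems~\ref{thm:main} and~\ref{thm:binomial} remove the exceptional vertices for random graphs of constant degree. Nonrigorous predictions for random regular graphs appear in~\cite{BAKZ}.

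We use the following special case of a theorem of Backhausz, Szegedy and Vir\'ag~\cite{BSV}.

\begin{thm}\label{thm:BSV}
Give the vertices of the infinite $d$-regular tree independent identically distributed labels. Suppose that each vertex $v$ computes a value $\tau(v)\in\{-1,1\}$ of mean zero from the labels within a bounded distance, by a rule that commutes with the automorphisms of the tree. Then $|\E[\tau(u)\tau(v)]|\le 2\sqrt{d-1}/d$ for every edge $uv$.
\end{thm}

\subsection{Proof techniques}

Our starting point is the argument by which Feige and Kogan~\cite{FK} show that, under majority thresholds, a small target set forces small cutwidth. They follow the activation order and note that no step increases the cut between the active and the inactive vertices. We use this accounting in two ways.

First, we use it to stop cascades. Under strict majority every step decreases the cut, so a cascade that reaches $k$ vertices saves at least $k$ edges. In a $\delta$-sparse graph a small set can be broken into pieces of bounded size at a lower cost than that. Hence a long cascade is possible only if many bounded pieces could already have decreased the cut at the start. Passing from a large improving set to bounded ones is in the spirit of the helpful sets used for bisection width~\cite{MP}. We eliminate almost all improving pieces by a random local search, which stays nearly balanced by symmetry. This step follows the approach of~\cite{ACKK}, with connected sets in place of single vertices. The remaining violations can then be repaired without losing the approximate balance.

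Exact balance needs one more device. Before the local search we remove many short paths, and reconnect their neighbors in pairs by virtual edges. With constant probability all virtual edges of a path end up working against their endpoints. Those endpoints then do not depend on the path for support. We arrange for such a path to have two valid colorings whose sizes differ by one.

Second, for Theorems~\ref{thm:two} and~\ref{thm:dense} we go from $\emptyset$ to $V$ one vertex at a time while keeping the largest cut as small as possible. This is the definition of cutwidth, except that vertices may also be removed. We then examine the highest point of the route, as in the mountain pass method~\cite{AR}. For general thresholds the cut is replaced by a potential of the kind used in~\cite{Stiebitz,Diwan}.

\subsection{Discussion}

Our results do not decide the question of DeVos for all $d$-regular graphs. Theorem~\ref{thm:dense} only shows that an exception with $d\ge 5$ must have a bounded subgraph of average degree almost~3 or more.

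The constant $c$ in Theorem~\ref{thm:sparse} decreases very quickly with $d$, and we do not obtain bisections when $d$ is a power of $n$. It would be interesting to cover the whole range between Theorem~\ref{thm:binomial} and~\cite{MSS}. We also do not know whether $\delta$-sparsity can be replaced by large girth in Theorem~\ref{thm:sparse}.

\section{Proofs of the bisection results}

We treat both kinds of partitions together. Fix $s=1$ for internal partitions and $s=-1$ for external ones. A {\em coloring} is a map $\sigma:V\to\{-1,1\}$, and its {\em size} is the number of vertices of color~1. An edge $uv$ is {\em frustrated} if $s\sigma(u)\sigma(v)=-1$, and $C(\sigma)$ is the number of frustrated edges. For $s=1$ this is the size of the cut. The {\em margin} of $v$ is
\[
s\,\sigma(v)\sum_{u:\,uv\in E}\sigma(u).
\]
A vertex is {\em happy} if its margin is nonnegative, and a coloring is {\em stable} if all vertices are happy. We are looking for stable colorings of a given size. Replacing $\sigma$ by $-\sigma$ does not change any margin.

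To {\em flip} a set is to reverse the colors of its vertices. The {\em gain} $\gamma_\sigma(S)$ is the decrease in $C$ caused by flipping $S$, that is,
\begin{equation}\label{eq:gain}
\gamma_\sigma(S)=-s\sum_{uv\in E,\ u\in S,\ v\notin S}\sigma(u)\sigma(v).
\end{equation}
Flipping an unhappy vertex has gain at least~1. A {\em cascade} is a sequence of flips of single vertices, each of which is unhappy when it is flipped. A vertex may be flipped more than once, but a cascade has at most $|E|$ steps.

\subsection{Cascades in sparse graphs}

In this subsection and the next one, graphs have maximum degree at most $d$, where $d\ge3$, and $K=16d$.

\begin{defn}
An {\em improving move} for $\sigma$ is a connected set of at most $K$ vertices with positive gain. The union of all improving moves is denoted by $Z(\sigma)$.
\end{defn}

In particular, $Z(\sigma)$ contains every unhappy vertex.

\begin{lem}\label{lem:gain}
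In a $\delta$-sparse graph, every coloring $\sigma$ and every set $S$ with $|S|\le\delta n$ satisfy
\[
\gamma_\sigma(S)\le \tfrac12|S|+d\,|S\cap Z(\sigma)|.
\]
\end{lem}

\begin{proof}
We first partition $S$ into connected pieces of size at most $K$, with at most $|S|/4$ edges between different pieces. A component of $S$ with at most $K$ vertices is a piece by itself. In a larger component $Q$, take a rooted spanning tree. As long as at least 16 vertices remain, choose a deepest vertex whose remaining subtree has at least 16 vertices, and remove this subtree as a piece. Its size is at most $1+15d\le K$. The leftover vertices, if any, form one more piece. At most $|Q|/16$ tree edges are cut in this process. By sparsity, $Q$ spans at most $|Q|/8+1$ edges outside the tree. Since $|Q|\ge16$, the total is at most $|Q|/4$.

Let $S_1,S_2,\ldots$ be the pieces. An edge between two pieces appears twice in $\sum_i\gamma_\sigma(S_i)$, and does not appear in $\gamma_\sigma(S)$. All other terms of~\eqref{eq:gain} agree. Hence
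\[
\gamma_\sigma(S)\le\sum_i\gamma_\sigma(S_i)+\tfrac12|S|.
\]
A piece with positive gain is contained in $Z(\sigma)$, and its gain is at most $d|S_i|$. The lemma follows.
\end{proof}

\begin{lem}\label{lem:cascade}
Let $\sigma$ be a coloring of a $\delta$-sparse graph with $2d|Z(\sigma)|+1\le\delta n$. Let $S$ be the set of vertices that are flipped at least once in a cascade starting at $\sigma$. Then every component $Q$ of $S$ satisfies
\[
|Q|\le 2d\,|Q\cap Z(\sigma)|.
\]
\end{lem}

\begin{proof}
We use induction on the number of steps. Summing the induction hypothesis over the components shows that at most $2d|Z(\sigma)|$ vertices were flipped before the last step. Hence $|S|\le\delta n$.

Let $Q$ be a component of $S$. No neighbor of $Q$ outside $Q$ is ever flipped. So the steps that take place in $Q$ form, by themselves, a cascade starting at $\sigma$. It has at least $|Q|$ steps, and thus it decreases $C$ by at least $|Q|$. Its net effect is to flip the set $Q'\subseteq Q$ of vertices that are flipped an odd number of times. By Lemma~\ref{lem:gain},
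\[
|Q|\le\gamma_\sigma(Q')\le\tfrac12|Q|+d\,|Q\cap Z(\sigma)|. \qedhere
\]
\end{proof}

\subsection{A symmetric local search}

The following algorithm produces a nearly balanced coloring to which Lemma~\ref{lem:cascade} applies.

\medskip\noindent
\fbox{\begin{minipage}{0.96\textwidth}
\textbf{Algorithm I}

\medskip
\textbf{Input:} A graph $H$ of maximum degree at most $d$, and an integer $t\ge0$.

\textbf{Output:} A random coloring $\tau_t$ of $H$.
\begin{enumerate}
\item Color the vertices independently and uniformly at random.
\item Repeat $t$ times: mark each vertex independently with probability $1/2$, flip every component of the marked set that is an improving move for the current coloring, and erase the marks.
\end{enumerate}
\end{minipage}}
\medskip

\begin{lem}\label{lem:local}
Let $H$ have at most $n$ vertices, let $\eta>0$, and let $T=\lceil dK2^{(d+1)K}/\eta\rceil$.
\begin{enumerate}
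\item For every $t$, the colorings $\tau_t$ and $-\tau_t$ have the same distribution.
\item The color $\tau_t(v)$ is determined by the subgraph induced on the ball of radius $tK$ around $v$ and by the random choices made at the vertices of this ball.
\item There is $t<T$ with $\E|Z(\tau_t)|\le\eta n$.
\end{enumerate}
\end{lem}

\begin{proof}
Negating the initial coloring preserves all gains, which proves the first claim. Whether $v$ is flipped in a given round depends only on the marks and the colors within distance $K$ of $v$, which proves the second.

The sets flipped in one round have no edges between them, so their gains add up. There are at least $|Z(\tau_t)|/K$ improving moves for $\tau_t$. Each of them is a component of the next marked set with probability at least $2^{-(d+1)K}$. Therefore
\[
\E\,C(\tau_t)-\E\,C(\tau_{t+1})\ge \frac{\E|Z(\tau_t)|}{K2^{(d+1)K}}.
\]
The sum of the left hand sides over $0\le t<T$ is at most $dn/2$. This proves the third claim.
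\end{proof}

We will use the following consequence of Chebyshev's inequality, and refer to it as {\em local concentration}. Suppose that independent random choices are made at the vertices of a graph of bounded degree. Suppose also that each vertex carries a bounded random variable that is determined by the choices within a bounded distance. Then the sum of these variables has variance $O(n)$, and so a.a.s.\ it is within $o(n)$ of its mean.

\subsection{Binomial random graphs}

Here isolated vertices can be used to correct the balance, so we can already prove Theorem~\ref{thm:binomial}.

\begin{proof}
By Lemma~\ref{lem:random} in the appendix, a.a.s.\ $G=G(n,\lambda/n)$ is $\delta$-sparse for some $\delta=\delta(\lambda)>0$. Let $\zeta=\min\{\delta,e^{-\lambda}\}/100$. The degree distribution of $G$ converges to the Poisson distribution, and the average degree converges to $\lambda$. Hence a.a.s.\ there are at least $e^{-\lambda}n/2$ isolated vertices. Moreover, for a large enough constant $d$, a.a.s.\ at most $\zeta n$ edges touch vertices of degree greater than $d$. Fix a graph $G$ with these properties, and delete those edges to obtain a graph $H$.

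Run Algorithm~I on $H$, with $t$ given by Lemma~\ref{lem:local} for $\eta=\zeta/(2d)$. By Markov's inequality and local concentration, some outcome $\tau$ has the following three properties. The set $Z(\tau)$, computed in $H$, has size at most $\zeta n/d$. The size of $\tau$ is within $\zeta n$ of $n/2$. Each color appears on at least $20\zeta n$ isolated vertices of $G$.

The gains of a set in $G$ and in $H$ differ by at most $\zeta n$. By Lemma~\ref{lem:gain} applied to $H$, every set $S$ of at most $\delta n$ vertices has gain at most $|S|/2+2\zeta n$ in $G$. Now run a cascade in $G$ from $\tau$ until the coloring is stable. If at some time exactly $k\le\delta n$ distinct vertices have been flipped, then $C$ has decreased by at least $k$, and so $k\le k/2+2\zeta n$. Since $4\zeta n+1\le\delta n$, the number of flipped vertices never exceeds $4\zeta n$. Thus the size of the final coloring is within $5\zeta n$ of $n/2$. Isolated vertices are never flipped, and by recoloring some of them we reach a stable coloring of size $\lfloor n/2\rfloor$.
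\end{proof}

\subsection{A gadget for correcting the balance}

Now let $G$ be $d$-regular. A {\em gadget} is a path $v_1v_2\ldots v_6$ which, together with its neighbors, induces a tree. The neighbors outside the path are its {\em ports}, and the edges from the path to the ports are its {\em legs}. Each of $v_1,v_6$ has $d-1$ ports, and each of the other four vertices has $d-2$ ports, for a total of $6d-10$.

We assign a {\em target color} to every port, so that the target colors of the ports of $v_i$ sum to the number $h_i$ in the following table. This is possible since $|h_i|\le1$ and $h_i$ has the same parity as the number of ports of $v_i$. The table also defines a {\em low} and a {\em high} coloring of the path.

\begin{center}
\small
\begin{tabular}{c|c|c|c|c|c|c}
$s$ & $d$ & $(h_1,\ldots,h_6)$ & low & margins & high & margins\\ \hline
$1$ & odd & $(0,1,-1,1,-1,0)$ & ${+}{+}{-}{-}{-}{-}$ & $1,1,1,1,3,1$ & ${-}{-}{-}{+}{+}{+}$ & $1,1,1,1,1,1$\\
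$1$ & even & $(1,0,0,0,0,-1)$ & ${+}{+}{-}{-}{-}{-}$ & $2,0,0,2,2,2$ & ${+}{+}{+}{-}{-}{-}$ & $2,2,0,0,2,2$\\
$-1$ & odd & $(0,1,-1,-1,1,0)$ & ${+}{-}{+}{-}{+}{-}$ & $1,3,3,1,1,1$ & ${+}{-}{+}{+}{-}{+}$ & $1,3,1,1,3,1$\\
$-1$ & even & $(-1,0,0,0,0,-1)$ & ${+}{-}{-}{+}{-}{+}$ & $2,0,0,2,2,2$ & ${+}{-}{+}{+}{-}{+}$ & $2,2,0,0,2,2$
\end{tabular}
\end{center}

The listed margins are those of $v_1,\ldots,v_6$ when all ports have their target colors. They equal $s\sigma(v_i)(h_i+\sigma(v_{i-1})+\sigma(v_{i+1}))$, where missing terms are zero. All of them are nonnegative. In every row, the high coloring has exactly one more vertex of color~1 than the low coloring.

The number of ports with target color~1 is $3d-5+\frac12\sum_i h_i$. For $s=1$ this is half of the ports, and we match ports of opposite target colors. For $s=-1$ this number is even, and we match ports of equal target colors. The $3d-5$ matched pairs are the {\em virtual edges} of the gadget. In both cases, every virtual edge is frustrated by the target colors. To {\em suppress} the gadget is to delete $v_1,\ldots,v_6$ and add the virtual edges. The result is again a simple $d$-regular graph.

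\subsection{Regular graphs}

Let $G$ be as in Theorem~\ref{thm:sparse}, with $n$ large. We choose the following constants, all of which depend only on $d$ and $\delta$:
\begin{gather*}
K=16d,\qquad M=12d^{K+2},\qquad R=K+2M,\qquad
\alpha=\min\Big\{\frac{\delta}{3M},\ d^{-(2R+14)}\Big\},\\
q=\frac12-\frac{\sqrt{d-1}}{d},\qquad p=2^{-6}\Big(\frac q2\Big)^{3d-5},\qquad
c=\frac{p\alpha}{16},\qquad
\eta=\min\Big\{\frac{\delta}{12d},\ \frac{c}{21Md^{R+1}}\Big\}.
\end{gather*}
Note that $q>0$ as $d\ge3$. Let $T$ be as in Lemma~\ref{lem:local}.

A ball of radius $r$ around a vertex has at most $d^{r+1}$ vertices. For every fixed $r$, all but $o(n)$ such balls induce trees, because short cycles are rare. So we can greedily choose $k=\lfloor\alpha n\rfloor$ vertices at pairwise distance more than $2R+12$, whose balls of radius~6 induce trees. Starting a path at each of them, we get gadgets $P_1,\ldots,P_k$ at pairwise distance more than $2R+2$. Let $N_j$ and $B_j$ be the sets of vertices within distance $K$ and $R$ of $P_j$, respectively. We also fix an order on $V$.

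\medskip\noindent
\fbox{\begin{minipage}{0.96\textwidth}
\textbf{Algorithm II}

\medskip
\textbf{Input:} The graph $G$, an integer $m$ with $|m-n/2|\le cn$, and an integer $0\le t<T$.

\textbf{Output:} A stable coloring of size $m$, or failure.
\begin{enumerate}
\item Suppress $P_1,\ldots,P_k$, and call the resulting graph $H$.
\item Run Algorithm~I on $H$ for $t$ rounds, and call the result $\tau$.
\item Extend $\tau$ to a coloring $\sigma_0$ of $G$ by coloring the vertices of the gadgets independently and uniformly at random.
\item As long as some vertex of $G$ is unhappy, flip the first such vertex. Call the final coloring $\sigma_1$.
\item Find the gadgets that can be switched between the low and the high coloring without making any vertex unhappy. If possible, switch some of them so that the size becomes $m$. Otherwise report failure.
\end{enumerate}
\end{minipage}}
\medskip

The gadgets are far apart, so the switches in step~5 do not affect one another. In the analysis we take the value of $t$ given by the third part of Lemma~\ref{lem:local} for $H$. Write $Z_H$ for the set $Z(\tau)$, computed in $H$.

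We call a gadget {\em low} if in $\sigma_0$ all its ports have their target colors and its path has the low coloring. {\em High} gadgets are defined in the same way.

\begin{lem}\label{lem:many}
A.a.s.\ there are at least $8cn$ low gadgets and at least $8cn$ high gadgets.
\end{lem}

\begin{proof}
Let $r=TK$. For all but $o(n)$ indices $j$, the vertices within distance $7r+8$ of $P_j$ induce a tree in $G$. Fix such a $j$. We claim that in $H$ the balls of radius $r$ around the virtual edges of $P_j$ are pairwise disjoint, and that each of them induces a tree.

Suppose not. Then the union of these balls contains either a cycle of $H$, or a path of $H$ that joins two distinct ports of $P_j$ and uses no virtual edge of $P_j$. Replace each virtual edge on this cycle or path by the route through its gadget, which has length at most~7. In the second case, also close the path through $P_j$. This gives a closed walk in $G$ within distance $7r+8$ of $P_j$. Some edge is traversed exactly once by this walk, since no leg and no nonvirtual edge of $H$ is repeated. This is impossible in a tree, and the claim follows.

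By the second part of Lemma~\ref{lem:local}, the virtual edges of $P_j$ are colored independently of one another. Each has the same distribution as an edge of the infinite $d$-regular tree after $t$ rounds of Algorithm~I. By Theorem~\ref{thm:BSV}, each is frustrated with probability at least $q$. The two colorings that frustrate an edge are negations of each other, so they are equally likely. Hence each virtual edge gets its target colors with probability at least $q/2$. It follows that $P_j$ is low with probability at least $p$, and the same holds for high.

The expected number of gadgets of each kind is therefore at least $16cn-o(n)$. The lemma follows by local concentration.
\end{proof}

To control step~4 we compare it with a local process. The {\em local cascade at $P_j$} starts at $\sigma_0$, and repeatedly flips the first unhappy vertex of $B_j$ until $B_j$ has none. Let $\sigma'$ agree on each $B_j$ with the outcome of the local cascade at $P_j$, and agree with $\sigma_0$ elsewhere. Negating $\sigma_0$ negates $\sigma'$, so the expected size of $\sigma'$ is $n/2$. Each color $\sigma'(v)$ is determined by the random choices within a bounded distance of $v$, so local concentration applies.

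Together with Markov's inequality and Lemma~\ref{lem:many}, this shows that with probability at least $1/2-o(1)$ all of the following hold.
\begin{enumerate}
\item[(E1)] $|Z_H|\le2\eta n$.
\item[(E2)] There are at least $8cn$ low gadgets and at least $8cn$ high gadgets.
\item[(E3)] The size of $\sigma'$ is within $cn$ of $n/2$.
\end{enumerate}
From now on we assume (E1)--(E3). Let $S$ be the set of vertices flipped at least once in step~4.

\begin{lem}\label{lem:components}
Let $Q$ be a component of $S$. If $Q$ meets $Z_H$, then $|Q|\le2M|Q\cap Z_H|$. Otherwise $Q\subseteq B_j$ for some $j$.
\end{lem}

\begin{proof}
An improving move for $\sigma_0$ that contains no gadget vertex and no port is also an improving move for $\tau$ in $H$. Every other improving move lies in some $N_j$. Hence
\[
Z(\sigma_0)\subseteq Z_H\cup N_1\cup\cdots\cup N_k .
\]
Since $2d|N_j|\le M$, we have $2d|Z(\sigma_0)|\le4d\eta n+Mk\le\frac23\delta n$. So Lemma~\ref{lem:cascade} applies. Let $z=|Q\cap Z_H|$, and let $\nu$ be the number of sets $N_j$ that $Q$ meets. We obtain
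\begin{equation}\label{eq:Q}
|Q|\le2dz+M\nu .
\end{equation}

Suppose that $\nu\ge2$. If $Q$ meets $N_j$, then it also has a vertex outside $B_j$. Being connected, it has a vertex at each of the distances $K+1,\ldots,R$ from $P_j$. The sets $B_j$ are disjoint, so $|Q|\ge2M\nu$. By~\eqref{eq:Q} we get $|Q|\le4dz\le2Mz$, and in particular $z\ge1$.

Suppose that $\nu\le1$. If $z\ge1$, then~\eqref{eq:Q} gives $|Q|\le2Mz$. If $z=0$, then it gives $\nu=1$ and $|Q|\le M$. In this case $Q$ lies within distance $K+M\le R$ of a gadget.
\end{proof}

Let $U$ be the union of $Z_H$ and of the components of $S$ that meet $Z_H$. By Lemma~\ref{lem:components} and (E1), $|U|\le3M|Z_H|\le6M\eta n$. By the choice of $\eta$,
\begin{equation}\label{eq:U}
7d^{R+1}|U|\le2cn .
\end{equation}
A gadget is {\em disturbed} if it is within distance $R+1$ of $U$. Each vertex of $U$ disturbs at most one gadget.

\begin{lem}\label{lem:undisturbed}
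If $P_j$ is not disturbed, then $\sigma_1=\sigma'$ on $B_j$. If in addition $P_j$ is low or high, then $\sigma_1=\sigma_0$ on $B_j$, and $P_j$ can be switched in step~5.
\end{lem}

\begin{proof}
A vertex at distance exactly $R+1$ from $P_j$ lies neither in $U$ nor in any of the sets $B_i$. By Lemma~\ref{lem:components} it is never flipped. Thus flips outside $B_j$ do not change any margin in $B_j$. Whenever step~4 flips a vertex of $B_j$, this is the first unhappy vertex of $B_j$, and at the end no vertex of $B_j$ is unhappy. So the flips inside $B_j$ are exactly those of the local cascade. This proves the first claim.

Now let $P_j$ be low or high. Since $B_j$ avoids $Z_H$, every vertex of $B_j\setminus P_j$ is happy in $H$ under $\tau$. If such a vertex is not a port, it has the same margin in $G$ under $\sigma_0$. If it is a port, then passing from $H$ to $G$ replaces a frustrated virtual edge by a leg. This cannot decrease its margin, whatever the colors of the path are. By the table, the vertices of the path are happy under both the low and the high coloring. Hence the local cascade at $P_j$ is empty, and $\sigma_1=\sigma_0$ on $B_j$. Switching $P_j$ changes only the margins of the path and of its ports, and we have seen that these remain nonnegative.
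\end{proof}

We can now prove Theorem~\ref{thm:sparse}.

\begin{proof}
By Lemmas~\ref{lem:components} and~\ref{lem:undisturbed}, $\sigma_1$ and $\sigma'$ differ only on $U$ and on the sets $B_j$ of disturbed gadgets. There are at most $|U|$ disturbed gadgets, and $|B_j|\le6d^{R+1}$. So by~\eqref{eq:U} the two colorings differ on at most $2cn$ vertices. By (E3), the size of $\sigma_1$ is within $3cn$ of $n/2$, and hence within $4cn$ of $m$.

By (E2) and~\eqref{eq:U}, at least $6cn$ low gadgets and at least $6cn$ high gadgets are not disturbed. Switching a low gadget increases the size by one, and switching a high gadget decreases it by one. Thus step~5 can reach size exactly $m$ with at most $4cn$ switches. At least $2cn$ undisturbed gadgets of each kind remain unused. Arrange them in pairs of one low and one high gadget. Switching any collection of these pairs preserves both stability and size, which gives at least $2^{cn}$ stable colorings of size $m$.

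Finally, Algorithm~II runs in polynomial time. Running it for each of the $T$ possible values of $t$ finds a stable coloring of size $m$ with probability at least $1/2-o(1)$.
\end{proof}

For fixed $d$, Lemma~\ref{lem:random} shows that a.a.s.\ $G_{n,d}$ is $\delta$-sparse, and that the expected number of its cycles of any fixed length is bounded. By Markov's inequality there is a function $\ell(n)\to\infty$ such that a.a.s.\ it has at most $\sqrt n$ cycles of length at most $\ell(n)$. Hence Theorem~\ref{thm:sparse} applies with $m=\lfloor n/2\rfloor$, and Theorem~\ref{thm:main} is proved.

\section{Graphs with no internal partition}

Let $a,b$ be thresholds with $a(v),b(v)\ge1$ and
\begin{equation}\label{eq:ab}
a(v)+b(v)=d(v)+1\qquad\text{for every } v\in V.
\end{equation}
A nonempty set $A$ is {\em $a$-cohesive} if $d_A(v)\ge a(v)$ for all $v\in A$, and $b$-cohesive sets are defined likewise. For $A\subseteq V$ define
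\[
F(A)=\sum_{v\in A}(2a(v)-1)-2e(A).
\]
When all degrees are odd and $a=b$, this is the size of the cut between $A$ and $B=V\setminus A$.

Call $v$ {\em deficient} for $A$ if either $v\in A$ and $d_A(v)<a(v)$, or $v\in B$ and $d_B(v)<b(v)$. By~\eqref{eq:ab},
\begin{equation}\label{eq:step}
F(A\triangle\{v\})-F(A)=
\begin{cases}
2(d_A(v)-a(v))+1 & \text{if } v\in A,\\
2(d_B(v)-b(v))+1 & \text{if } v\in B.
\end{cases}
\end{equation}
So moving a vertex always changes $F$, and it decreases $F$ exactly when the vertex is deficient. The decrease is~1 exactly when the vertex lacks just one neighbor. Since $a(v),b(v)\le d(v)$, the sets $\emptyset$ and $V$ have no deficient vertices.

We say that two subsets of $V$ are {\em adjacent} if they differ in one vertex. Let $\Gamma$ be the least integer such that $\emptyset$ and $V$ are joined by a path of adjacent sets, on all of which $F\le\Gamma$. Let $\mathcal{L}$ be the graph whose nodes are the sets with $F<\Gamma$, with this adjacency.

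\begin{lem}\label{lem:pass}
Suppose that $G$ has no $(a,b)$-partition. Then there is a partition $(A,B)$ with $F(A)=\Gamma$, whose sets of deficient vertices $X\subseteq A$ and $Y\subseteq B$ are nonempty and satisfy the following for all $x\in X$ and $y\in Y$.
\begin{enumerate}
\item The sets $A\setminus\{x\}$ and $A\cup\{y\}$ lie in different components of $\mathcal{L}$.
\item The vertices $x$ and $y$ are neighbors.
\item The set $A\cup\{y\}$ is $a$-cohesive, and the set $B\cup\{x\}$ is $b$-cohesive.
\end{enumerate}
\end{lem}

\begin{proof}
Every step away from $\emptyset$ or from $V$ increases $F$, so both sets belong to $\mathcal{L}$. By the minimality of $\Gamma$ they lie in different components. Every other set has a deficient vertex, because there is no $(a,b)$-partition. Hence from any set we can reach $\emptyset$ or $V$ by steps that decrease $F$. It follows that $\mathcal{L}$ has exactly two components.

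Take a path from $\emptyset$ to $V$ on which $F\le\Gamma$. No two consecutive sets on it have the same value of $F$. Therefore it contains a set $A$ with $F(A)=\Gamma$ that has neighbors in both components of $\mathcal{L}$. Divide the deficient vertices $v$ of $A$ into two nonempty classes, according to the component that contains $A\triangle\{v\}$.

Let $x$ and $y$ belong to different classes. The set $A\triangle\{x,y\}$ is adjacent to both components, so it is not in $\mathcal{L}$. By the definition of $F$,
\[
\Gamma\le F(A\triangle\{x,y\})=F(A\triangle\{x\})+F(A\triangle\{y\})-F(A)+\iota\le\Gamma-2+\iota,
\]
where $\iota=2$ if $x$ and $y$ are neighbors on opposite sides of the partition, and $\iota\in\{0,-2\}$ otherwise. So $x$ and $y$ are neighbors on opposite sides, and moving either one decreases $F$ by exactly~1. As this holds for all such pairs, one class is $X$ and the other is $Y$. This proves the first two claims.

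By~\eqref{eq:step}, every vertex of $X$ lacks exactly one neighbor in $A$, and any $y\in Y$ supplies it. The vertex $y$ itself has $d(y)-b(y)+1=a(y)$ neighbors in $A$. The other vertices of $A$ are not deficient. Thus $A\cup\{y\}$ is $a$-cohesive. The argument for $B\cup\{x\}$ is symmetric.
\end{proof}

\begin{thm}[Restatement of Theorem~\ref{thm:two}]
Every graph without isolated vertices has two cohesive sets that cover $V$ and share at most two vertices.
\end{thm}

\begin{proof}
Take $a(v)=\lfloor d(v)/2\rfloor+1$ and $b(v)=\lceil d(v)/2\rceil$. Then~\eqref{eq:ab} holds, and all $a$-cohesive and $b$-cohesive sets are cohesive. If there is an $(a,b)$-partition, we use its two parts. Otherwise we use the sets $A\cup\{y\}$ and $B\cup\{x\}$ of Lemma~\ref{lem:pass}.
\end{proof}

\begin{thm}[Restatement of Theorem~\ref{thm:dense}]
Suppose that $a(v),b(v)\ge 3$ and $d(v)\ge a(v)+b(v)-1$ for every vertex $v$, and let $\epsilon>0$. If $G$ has no $(a,b)$-partition, then it has a nonempty set $S$ of at most $2\Delta/\epsilon+2$ vertices with $e(S)\ge(\frac32-\epsilon)|S|$.
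\end{thm}

\begin{proof}
Increasing $a$ cannot create an $(a,b)$-partition, so we may assume~\eqref{eq:ab}. Let $A,B,X,Y$ be as in Lemma~\ref{lem:pass}. Its second claim gives $|X|,|Y|\le\Delta$. Choose $x_1\in X$ and $y_1\in Y$, and put $k=\lceil2\Delta/\epsilon\rceil$. Each of $A\cup\{y_1\}$ and $B\cup\{x_1\}$ induces a graph of minimum degree at least~3. If $|A|<k$ or $|B|<k$, then one of these sets serves as $S$. So assume that $|A|,|B|\ge k$.

We extend $x_1$ to a sequence $x_1,\ldots,x_k$ in $A$, and write $X_i=\{x_1,\ldots,x_i\}$. Suppose that $1\le i<k$ and that $B\cup X_i$ is $b$-cohesive, as is the case for $i=1$. The nonempty set $A\setminus X_i$ is then not $a$-cohesive. Let $x_{i+1}$ be a vertex of this set with fewer than $a(x_{i+1})$ neighbors in it. By~\eqref{eq:ab}, $B\cup X_{i+1}$ is again $b$-cohesive.

Each of these moves decreases $F$. So $F(A\setminus X_i)\le\Gamma-i$, and the sets $A\setminus X_i$ with $i\ge1$ all lie in one component of $\mathcal{L}$. A vertex $x_i\notin X$ was not deficient for $A$, and so it has a neighbor among $x_1,\ldots,x_{i-1}$. Hence $e(X_i)\ge i-\Delta$. In the same way we obtain sets $Y_j=\{y_1,\ldots,y_j\}\subseteq B$ with $F(A\cup Y_j)\le\Gamma-j$ and $e(Y_j)\ge j-\Delta$. The sets $A\cup Y_j$ with $j\ge1$ lie in the other component of $\mathcal{L}$.

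For $0\le i,j\le k$ let $A_{i,j}=(A\setminus X_i)\cup Y_j$, where $X_0=Y_0=\emptyset$. Then
\begin{equation}\label{eq:grid}
F(A_{i,j})=F(A\setminus X_i)+F(A\cup Y_j)-F(A)+2e(X_i,Y_j)\le\Gamma-i-j+2e(X_i,Y_j).
\end{equation}
The sequence $A_{k,0},A_{k,1},A_{k-1,1},A_{k-1,2},\ldots,A_{1,k},A_{0,k}$ is a path of adjacent sets whose ends lie in different components of $\mathcal{L}$. Hence $F(A_{i,j})\ge\Gamma$ for some $i,j$ with $i+j\in\{k,k+1\}$. By~\eqref{eq:grid}, $e(X_i,Y_j)\ge(i+j)/2$. The set $S=X_i\cup Y_j$ therefore satisfies
\[
e(S)\ge(i-\Delta)+(j-\Delta)+\frac{i+j}{2}=\frac32|S|-2\Delta\ge\Big(\frac32-\epsilon\Big)|S|. \qedhere
\]
\end{proof}

It remains to deduce Theorem~\ref{thm:growing}. The degrees $d=3,4$ are covered by Theorem~\ref{thm:main}. For $d\ge5$, apply Theorem~\ref{thm:dense} with $a=b=\lceil d/2\rceil$. By the last part of Lemma~\ref{lem:random}, a.a.s.\ there is no set $S$ as in its conclusion. So an internal partition exists.

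\appendix
\section{Small sets in random graphs}

The estimates below are standard, and we include a proof for completeness.

\begin{lem}\label{lem:random}
\leavevmode
\begin{enumerate}
\item For fixed $d\ge3$ and $\ell$, the expected number of cycles of length $\ell$ in $G_{n,d}$ is bounded.
\item For fixed $d\ge3$ and $\lambda>0$, there is $\delta>0$ such that a.a.s.\ $G_{n,d}$ and $G(n,\lambda/n)$ are $\delta$-sparse.
\item For fixed $0<\epsilon<1/4$ and $3\le d\le n^{1/4-\epsilon}$, a.a.s.\ every nonempty set $S$ of at most $2d/\epsilon+2$ vertices of $G_{n,d}$ has $e(S)<(\frac32-\epsilon)|S|$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $3\le d\le n^{1/4}$, with $n$ large. We first show that every set $J$ of at most $n/8$ pairs of vertices satisfies
\begin{equation}\label{eq:edges}
\Pr[J\subseteq E(G_{n,d})]\le(2d/n)^{|J|}.
\end{equation}
Fix such a set $J$ and a pair $uv\notin J$, and consider a $d$-regular graph that contains $J$ and $uv$. Choose an ordered edge $(x,y)$ outside $J$, where $x$ is neither $u$ nor a neighbor of $u$, and $y$ is neither $v$ nor a neighbor of $v$. There are at least $nd-2|J|-2d(d+1)\ge nd/2$ choices. Replacing $uv,xy$ by $ux,vy$ gives a simple $d$-regular graph that contains $J$ but not $uv$. Each such graph arises in at most $d^2$ ways. Hence, given that $J$ is present, $uv$ is present with probability at most $2d/n$, and~\eqref{eq:edges} follows by induction. The same bound holds for $G(n,\lambda/n)$ with any constant $d\ge\lambda$.

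The first claim is immediate from~\eqref{eq:edges}. For the other two, let $1<\beta\le3/2$ and $1\le k\le n/(16d)$, and put $m=\lceil\beta k\rceil$. The probability that some set of $k$ vertices spans at least $\beta k$ edges is at most
\begin{equation}\label{eq:first}
\Big(\frac{en}{k}\Big)^k\Big(\frac{ek^2}{2m}\cdot\frac{2d}{n}\Big)^m
\le\Big(\frac{en}{k}\Big)^k\Big(\frac{ekd}{n}\Big)^{\beta k}
=\Big[e^{1+\beta}d^{\beta}\Big(\frac kn\Big)^{\beta-1}\Big]^k .
\end{equation}

For the second claim take $\beta=9/8$. Choose $\delta\le1/(16d)$ so small that the bracket in~\eqref{eq:first} is at most $1/2$ for all $k\le\delta n$. Each term then is at most $2^{-k}$, and tends to zero for fixed $k$. So the sum over $k\le\delta n$ tends to zero.

For the third claim take $\beta=3/2-\epsilon$. For $k\le2d/\epsilon+2$ the bracket is
\[
O(d^{2\beta-1}n^{1-\beta})=O(d^2n^{\epsilon-1/2})=O(n^{-\epsilon}),
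\]
and again the sum over $k$ tends to zero.
\end{proof}

\end{document}
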